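\documentclass{amsart}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\Db}{\overline{\mathbb D}}

\begin{document}

\title[The optimal bound for Lagrange polynomials of Leja points]
{The optimal uniform bound for the Lagrange polynomials of Leja points for the unit disk and an extension to Alper-smooth curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Irigoyen proved that the fundamental Lagrange polynomials of all the sections of a Leja sequence for the unit disk are bounded by $\pi\exp(3\pi)\approx 3.9\times10^4$. We determine the best constant. It is the maximum of an explicit function of two real variables, and its value is $1.53971\ldots$ For sections of length $2^p-1$, we find the exact bound, which tends to $4/\pi$.

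We then show that the Lagrange polynomials remain uniformly bounded when the nodes are carried to an Alper-smooth Jordan curve by the exterior conformal mapping. The previous estimate was a power of the number of nodes. As applications, we obtain a linear bound for the Lebesgue constants on such curves and an estimate for bidimensional interpolation.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Leja points and their Lagrange polynomials}

Let $\D$ be the open unit disk, and let $\|f\|_K$ denote the supremum of $|f|$ on a set $K$. The following sequences are named after Leja~\cite{leja}.

\begin{definition}
A sequence $(\eta_j)_{j\geq1}$ in $\Db$ is a {\em Leja sequence for the unit disk} if $|\eta_1|=1$ and, for every $N\geq1$, the polynomial
\[
W_N(z)=\prod_{j=1}^N(z-\eta_j)
\]
satisfies $|W_N(\eta_{N+1})|=\|W_N\|_{\Db}$. The points $\eta_1,\ldots,\eta_N$ form its {\em $N$-section}.
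\end{definition}

The fundamental Lagrange interpolation polynomials ({\em FLIPs}) and the Lebesgue constant of the $N$-section are
\[
l_k^{(N)}(z)=\prod_{j=1,\,j\neq k}^N\frac{z-\eta_j}{\eta_k-\eta_j}\quad(1\leq k\leq N),
\qquad
\Lambda_N=\sup_{z\in\Db}\sum_{k=1}^N\bigl|l_k^{(N)}(z)\bigr|.
\]

Bia{\l}as-Cie\.z and Calvi~\cite{BC} described all these sequences. Calvi and Phung~\cite{CP} showed that $\Lambda_N=O(N\ln N)$ and that $\Lambda_N=N$ when $N=2^p-1$. Chkifa obtained $\Lambda_N\leq2N$ in~\cite{Ch1}, and bounds depending on the binary digits of $N$ in~\cite{Ch2}. Ouna\"{\i}es~\cite{Ou} then proved the sharp estimate $\Lambda_N\leq N$. For recent work on real Leja points and on real projections of Leja points, see~\cite{Pou} and~\cite{HH}.

For the individual FLIPs, Irigoyen~\cite[Theorem~1]{Ir} established that
\begin{equation}\label{old}
\bigl\|l_k^{(N)}\bigr\|_{\Db}\leq\pi\exp(3\pi)\qquad\text{for all }N\geq k\geq1,
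\end{equation}
and pointed out that the constant may not be optimal. We are not aware of any later improvement of~\eqref{old}. Our purpose is to find the best constant.

\subsection{Main result}

For $|t|\leq\pi/4$, we set
\[
E(t)=\prod_{k\geq0}2\cos\theta_k(t),\qquad\text{where}\quad\theta_k(t)=\frac{\pi}{3}+\frac{t-\pi/3}{4^k}.
\]
On the rhombus $Q=\{(u,v):|u|\leq2v\leq\pi/2-|u|\}$, we consider
\[
F(u,v)=\frac{\sqrt3}{4}\,\frac{E(u)E(v)\cos 2u}{\pi-u-2v},
\qquad
T(u,v)=\prod_{p\geq2}\max\bigl(|\cos2^pu|,|\cos2^{p+1}v|\bigr).
\]
The function $T$ is a decreasing limit of continuous functions, so it is upper semicontinuous. We may therefore define
\begin{equation}\label{defC}
C_*=\max_{(u,v)\in Q}F(u,v)\,T(u,v).
\end{equation}

\begin{theorem}\label{main}
For every Leja sequence for the unit disk,
\begin{equation}\label{exact}
\sup_{N\geq k\geq1}\bigl\|l_k^{(N)}\bigr\|_{\Db}=C_*,
\end{equation}
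and the supremum is not attained. In addition,
\begin{equation}\label{digits}
1.53971<C_*<1.53972.
\end{equation}
\end{theorem}

We make three comments on this result. First, the FLIPs of Fekete points have norm $1$. Thus the use of nested Leja points instead of Fekete points costs a factor less than $1.54$ on each FLIP, whatever the number of nodes.

Next, the constant is exact, but we do not have a closed form for it. Since $T(u,\pi/8)=1$, it is bounded below by
\[
C_1=\max_{|u|\leq\pi/4}F(u,\pi/8),
\]
which is the maximum of a smooth log-concave function of one variable. The two numbers are extremely close.

\begin{proposition}\label{onevar}
One has $C_1\leq C_*<C_1+10^{-10}$.
\end{proposition}

We do not know whether $C_*=C_1$. Remark~\ref{runs} shows that equality would impose a strong condition on the binary digits of a certain real number.

Finally, the values $N=2^p-1$, for which $\Lambda_N=N$, are not the worst ones for individual FLIPs. The value $C_1$ is approached along $N=(10\cdot4^n-1)/3$, whose binary expansion is $110101\ldots01$ (Remark~\ref{worstN}). For $N=2^p-1$, Proposition~2 of~\cite{Ir} places the largest norm between $4/\pi+o(1)$ and $2$. The lower bound found in its proof turns out to be exact.

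\begin{proposition}\label{special}
If $N=2^p-1$ with $p\geq1$, then
\[
\max_{1\leq k\leq N}\bigl\|l_k^{(N)}\bigr\|_{\Db}=\frac{2}{N+1}\cot\frac{\pi}{2(N+1)}<\frac4\pi .
\]
\end{proposition}

\subsection{On the compact sets bounded by an Alper-smooth curve}

A smooth Jordan curve is {\em Alper-smooth} if its tangent angle, as a function of arc length, has a modulus of continuity $\omega$ such that
\begin{equation}\label{alper}
\int_0^1\frac{\omega(t)}{t}\,|\ln t|\,dt<\infty.
\end{equation}
Let $K$ be the compact set bounded by such a curve. Let $\Phi$ map $\overline\C\setminus\Db$ conformally onto $\overline\C\setminus K$ with $\Phi(\infty)=\infty$, and extend it continuously to the unit circle. We denote by $L_k^{(N)}$ the FLIPs of the nodes $\Phi(\eta_1),\ldots,\Phi(\eta_N)$, and by $\Lambda_N(K)$ their Lebesgue constant on $K$.

By combining~\eqref{old} with a lemma from~\cite{BC}, it is shown in~\cite[Theorem~2]{Ir} that $\|L_k^{(N)}\|_K=O(N^{2A/\ln2})$, where $A>0$ depends on $K$. We remove this power of $N$ without any further assumption on the curve.

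\begin{theorem}\label{curve}
There is a constant $c_K\geq1$, depending only on $K$, such that for every Leja sequence for the unit disk, all $N\geq k\geq1$ and all $|z|=1$,
\[
c_K^{-1}\bigl|l_k^{(N)}(z)\bigr|\leq\bigl|L_k^{(N)}(\Phi(z))\bigr|\leq c_K\bigl|l_k^{(N)}(z)\bigr|.
\]
In particular, $\|L_k^{(N)}\|_K\leq c_KC_*$.
\end{theorem}

Lebesgue functions are subharmonic, so they reach their maxima on the boundary. Summing over $k$ and using the results of~\cite{Ou} and~\cite{CP} recalled above, we get the exact order of growth in the worst case.

\begin{corollary}
For all $N\geq1$, one has $c_K^{-1}\Lambda_N\leq\Lambda_N(K)\leq c_K\Lambda_N\leq c_KN$. If $N=2^p-1$, then $\Lambda_N(K)\geq N/c_K$.
\end{corollary}

\subsection{An application in bidimensional interpolation}

Let $K_1,K_2$ be two compact sets as above, with mappings $\Phi_1,\Phi_2$, and let $(\eta_j)$, $(\eta'_j)$ be Leja sequences for the unit disk. We order the pairs $(i,j)$ of nonnegative integers by increasing $i+j$, and then by decreasing $i$. We keep the first $N$ pairs and let $n$ be the largest value of $i+j$ among them. We then interpolate at the corresponding nodes $(\Phi_1(\eta_{i+1}),\Phi_2(\eta'_{j+1}))$ by linear combinations of the corresponding monomials $z^iw^j$.

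By~\cite[Proposition~3]{Ir}, the FLIP of index $(i,j)$ is a signed sum of at most $2(n-i-j)+1$ terms. Each term is the product of two one-dimensional FLIPs of initial sections of the two sequences of coordinates. Since $n=O(N^{1/2})$, Theorem~\ref{curve} has the following consequence.

\begin{corollary}
The FLIP of index $(i,j)$ is bounded on $K_1\times K_2$ by
\[
\bigl(2(n-i-j)+1\bigr)\,c_{K_1}c_{K_2}C_*^2,
\]
and the Lebesgue constant on $K_1\times K_2$ is $O(N^{3/2})$.
\end{corollary}

In~\cite[Theorem~3]{Ir}, the exponent is $3/2$ for the bidisk and $3/2+2A/\ln2$ for $K_1\times K_2$.

\section{Reminders and preliminary results}

\subsection{Reminders}

Let $P_N$ be the set of positions of the digits $1$ in the binary expansion of $N$, so that $N=\sum_{p\in P_N}2^p$. The next lemma is a form of the structure theorem of~\cite{BC}; see also~\cite[Lemma~3 and Remark~2.1]{Ir}. We include its short proof.

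\begin{lemma}\label{nodal}
For all $N\geq1$, one has $|\eta_{N+1}|=1$ and
\[
W_N(z)=\prod_{p\in P_N}\bigl(z^{2^p}+\eta_{N+1}^{2^p}\bigr).
\]
\end{lemma}

\begin{proof}
For $N=1$, this holds because $\eta_2=-\eta_1$. Assume that it holds for $N$. Let $\eta=\eta_{N+1}$, and let $r$ be the least nonnegative integer not in $P_N$. Then $P_{N+1}=\{r\}\cup\{p\in P_N:p>r\}$ and
\[
W_{N+1}(z)=(z-\eta)W_N(z)=\bigl(z^{2^r}-\eta^{2^r}\bigr)\prod_{p\in P_N,\,p>r}\bigl(z^{2^p}+\eta^{2^p}\bigr).
\]
Each factor has modulus at most $2$ on $\Db$. They all have modulus $2$ exactly when $z^{2^r}=-\eta^{2^r}$. Hence $\eta_{N+2}^{2^r}=-\eta^{2^r}$, and $\eta_{N+2}^{2^p}=\eta^{2^p}$ for $p>r$. This gives the formula for $N+1$.
\end{proof}

When $N$ is fixed, a rotation allows us to assume that
\begin{equation}\label{normal}
W_N(z)=\prod_{p\in P_N}\bigl(1+z^{2^p}\bigr).
\end{equation}
In particular, the left-hand side of~\eqref{exact} does not depend on the Leja sequence. We denote it by $S$. We also write $\langle x\rangle$ for the distance from a real number $x$ to $\pi\Z$.

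\subsection{Preliminary results}

Under~\eqref{normal}, the nodes are the points $e^{2ia}$ such that $\cos2^ma=0$ for some $m\in P_N$. We begin with a formula in which the node and the point of evaluation play almost the same role.

\begin{lemma}\label{formula}
Assume~\eqref{normal}, and let $\eta_k=e^{2ia}$ and $z=e^{2ix}\neq\eta_k$, with $a,x$ real. Then
\[
\bigl|l_k^{(N)}(z)\bigr|=\frac{|\sin a|}{|\sin(x-a)|}\prod_{p\in P_N}|\cos2^px|\prod_{p\geq0,\,p\notin P_N}|\cos2^pa|.
\]
\end{lemma}

\begin{proof}
Let $m\in P_N$ be such that $\cos2^ma=0$. We have $|z-\eta_k|=2|\sin(x-a)|$ and
\[
|W_N(z)|=\prod_{p\in P_N}2|\cos2^px|,\qquad
|W_N'(\eta_k)|=2^m\prod_{p\in P_N,\,p\neq m}2|\cos2^pa|.
\]
Since $|\cos2^pa|=1$ for $p>m$, the duplication formula for the sine gives
\[
1=|\sin2^ma|=2^m|\sin a|\prod_{p\geq0,\,p\neq m}|\cos2^pa|.
\]
We use this to eliminate $2^m$ from $|l_k^{(N)}(z)|=|W_N(z)|/(|z-\eta_k|\,|W_N'(\eta_k)|)$.
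\end{proof}

Thus each binary digit of $N$ selects one of two cosines. This leads us to define, for $x-a\notin\pi\Z$,
\[
\Psi(x,a)=\frac{|\sin a|}{|\sin(x-a)|}\prod_{p\geq0}\max\bigl(|\cos2^px|,|\cos2^pa|\bigr).
\]

\begin{lemma}\label{supPsi}
One has $S=\sup\{\Psi(x,a):x-a\notin\pi\Z\}$.
\end{lemma}

\begin{proof}
Lemma~\ref{formula} and the maximum principle give $S\leq\sup\Psi$. Conversely, fix $(x,a)$ with $\Psi(x,a)>0$, and let us show that $\Psi(x,a)\leq S$. We call a number {\em dyadic} if it belongs to $2^{-n}\pi\Z$ for some $n$.

First, assume that $a$ is dyadic. As $\sin a\neq0$, there is $m\geq0$ such that $\cos2^ma=0$. We choose $N$ so that
\[
P_N=\{p\leq m:|\cos2^px|\geq|\cos2^pa|\}.
\]
This set contains $m$, so $e^{2ia}$ is a node. By Lemma~\ref{formula}, the modulus of its FLIP at $e^{2ix}$ is $\Psi(x,a)$.

Next, assume that $x$ is dyadic. The product defining $\Psi(x,\cdot)$ is then finite, so this function is continuous. The inequality follows from the first case, because the dyadic numbers are dense.

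In the general case, the factors of the product tend to $1$, since $\Psi(x,a)>0$. Hence $\varepsilon_n=\min(\langle2^nx\rangle,\langle2^na\rangle)$ tends to $0$. By moving one of $x,a$ by $2^{-n}\varepsilon_n$, we get a pair $(x_n,a_n)$ with one entry in $2^{-n}\pi\Z$. The factors of index $p\geq n$ become $1$, and the factor of index $p<n$ changes by at most $2^{p-n}\varepsilon_n$. All the factors lie in $[0,1]$, so the whole product decreases by at most $\varepsilon_n$. Therefore $\Psi(x,a)\leq\liminf\Psi(x_n,a_n)\leq S$.
\end{proof}

\section{Proof of Theorem~\ref{main}: the formula for the best constant}

\subsection{A change of variables}

We set
\begin{align*}
\mu(y,h)&=\max\bigl(|\cos(y-h)|,|\cos(y+h)|\bigr)=|\cos y\cos h|+|\sin y\sin h|,\\
\Pi(y,h)&=\prod_{p\geq0}\mu(2^py,2^ph).
\end{align*}
Both functions are even and $\pi$-periodic in each variable, and $\mu(y,h)=\cos(y-h)$ on $[0,\pi/2]^2$. For $0\leq y\leq\pi/2$ and $0<h\leq\pi/4$, we have
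\begin{equation}\label{Psiyh}
\Psi(y-h,y+h)=\frac{\sin(y+h)}{\sin2h}\,\Pi(y,h).
\end{equation}

Every value of $\Psi$ is bounded above by one of these. Indeed, after adding a multiple of $\pi$ to $x$, and possibly changing the signs of both $x$ and $a$, we may assume that $h=(a-x)/2$ belongs to $(0,\pi/4]$. Let $y=\langle(a+x)/2\rangle$. Then the product in $\Psi(x,a)$ equals $\Pi(y,h)$, and
\[
|\sin a|\leq\sin y\cos h+\cos y\sin h=\sin(y+h).
\]

We will compare the values of~\eqref{Psiyh} at the scales $h$ and $h/2$. Up to sign and modulo $\pi$, the number $y$ has two halves, $y/2$ and $(\pi-y)/2$. The main point of the proof is that the second one is always the better choice. For $0\leq y\leq\pi/2$ and $0<h\leq\pi/2$, we therefore define
\[
y_j=\frac\pi3+\Bigl(-\frac12\Bigr)^j\Bigl(y-\frac\pi3\Bigr),\qquad h_j=\frac h{2^j}\qquad(j\geq0).
\]
Then $y_0=y$ and $y_{j+1}=(\pi-y_j)/2\in[\pi/4,\pi/2]$. We also set
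\[
G(y,h)=\frac{\sqrt3}{2}\prod_{j\geq1}2\cos(y_j-h_j),\qquad
J(y,h)=\frac{G(y,h)}{2h}\,\Pi(y,h).
\]

\subsection{A monotonicity property}

\begin{lemma}\label{mono}
For $0\leq y\leq\pi/2$ and $0<h<\pi/2$, let $R(y,h)=G(y,h)/\sin(y+h)$. Then $R$ is nondecreasing in $y$. In addition, $R(y,h)>2h/\sin2h$ if $h\leq\pi/4$.
\end{lemma}

\begin{proof}
We have
\[
\cos(y_{j+1}-h_{j+1})=\sin\frac{y_j+h_j}2,\qquad
\sin(y_{j+1}+h_{j+1})=\cos\frac{y_j-h_j}2,
\]
and therefore
\[
2\cos(y_{j+1}-h_{j+1})\,\frac{\sin(y_{j+1}+h_{j+1})}{\sin(y_j+h_j)}=\frac{\cos((y_j-h_j)/2)}{\cos((y_j+h_j)/2)}.
\]
We multiply these identities over $j\geq0$. Since $\sin(y_j+h_j)\to\sqrt3/2$, we get
\[
\ln R(y,h)=\sum_{j\geq0}\phi(y_j,h_j),\qquad\text{where}\quad
\phi(y,h)=\ln\frac{\cos((y-h)/2)}{\cos((y+h)/2)}.
\]
As $\partial_y\phi(y,h)=\sin h/(\cos y+\cos h)$, termwise differentiation gives
\[
\partial_y\ln R(y,h)=\sum_{j\geq0}\Bigl(-\frac12\Bigr)^jt_j,\qquad\text{where}\quad t_j=\frac{\sin h_j}{\cos y_j+\cos h_j}>0.
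\]
Now $0\leq\cos y_j\leq1$ for all $j$, so that
\[
t_{j+1}\leq\tan h_{j+1}=\frac{\sin h_j}{1+\cos h_j}\leq t_j.
\]
The series is alternating with decreasing terms, so its sum is positive. This proves the first assertion.

Next, we have
\[
\phi(y,h)=2\operatorname{artanh}\Bigl(\tan\frac y2\tan\frac h2\Bigr)\geq h\tan\frac y2\geq0.
\]
For $y=0$, one has $y_1=\pi/2$ and $y_2=\pi/4$. Hence, for every $y$,
\[
\ln R(y,h)\geq\ln R(0,h)\geq\frac h2+\frac h4\tan\frac\pi8>0.6\,h.
\]
On the other hand, $\ln(2h/\sin2h)$ is convex and vanishes at $h=0$. On $(0,\pi/4]$, it is therefore at most $(4h/\pi)\ln(\pi/2)<0.58\,h$. The second assertion follows.
\end{proof}

\begin{lemma}\label{propJ}
Let $0\leq y\leq\pi/2$ and $0<h\leq\pi/2$. Then:
\begin{enumerate}
\item[(a)] $J(y_1,h_1)=J(y,h)$;
\item[(b)] $J(y,h)\leq J(\pi/2-y,h)$ if $y\leq\pi/4$ and $h<\pi/2$;
\item[(c)] $\Psi(y_j-h_j,y_j+h_j)\to J(y,h)$ as $j\to\infty$.
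\end{enumerate}
\end{lemma}

\begin{proof}
Since $2y_1=\pi-y$ and $2h_1=h$, we have
\begin{equation}\label{step}
\Pi(y_1,h_1)=\cos(y_1-h_1)\,\Pi(y,h).
\end{equation}
Together with $G(y,h)=2\cos(y_1-h_1)G(y_1,h_1)$, this proves (a).

For (b), we isolate the first factor $\cos(y-h)$ of $\Pi(y,h)$ and obtain
\[
J(y,h)=\frac{\sin2y+\sin2h}{4h}\,R(y,h)\,\Pi(2y,2h).
\]
Replacing $y$ with $\pi/2-y$ changes neither the first factor nor the last one. By Lemma~\ref{mono}, it does not decrease $R$.

Finally, \eqref{Psiyh} and~\eqref{step} give, for $j\geq1$,
\[
\Psi(y_j-h_j,y_j+h_j)=\frac{\sin(y_j+h_j)}{2^j\sin(2h/2^j)}\,\Pi(y,h)\prod_{i=1}^j2\cos(y_i-h_i),
\]
and (c) follows.
\end{proof}

\subsection{Proof of~\eqref{exact}}

Let $S'$ be the supremum of $J$ on the square $[\pi/4,\pi/2]^2$. Lemmas~\ref{supPsi} and~\ref{propJ}(c) show that $S'\leq S$.

Conversely, let $0\leq y\leq\pi/2$ and $0<h<\pi/2$. By Lemma~\ref{propJ}(b), we can arrange that $y\geq\pi/4$ without decreasing $J$. If $h<\pi/4$, Lemma~\ref{propJ}(a) then gives $J(y,h)=J(\pi-2y,2h)$, and we repeat the argument with this new pair. After finitely many steps we reach the square, so $J(y,h)\leq S'$. By~\eqref{Psiyh} and Lemma~\ref{mono}, it follows that for $h\leq\pi/4$,
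\begin{equation}\label{strict}
\Psi(y-h,y+h)=\frac{2h}{R(y,h)\sin2h}\,J(y,h)<S'.
\end{equation}
Hence $S=S'$.

It remains to compute $J$ on the square. The change of variables
\[
u=y-h,\qquad v=\frac{\pi-y-h}2
\]
maps the square onto $Q$, and $2h=\pi-u-2v$. For $k\geq0$, we have $y_{2k}-h_{2k}=\theta_k(u)$ and $y_{2k+1}-h_{2k+1}=\theta_k(v)$. Thus
\[
G(y,h)\,\mu(y,h)=G(y,h)\cos u=\frac{\sqrt3}4E(u)E(v).
\]
Next, $\mu(2y,2h)=\mu(\pi-2y,\pi-2h)=\cos2u$, and the factors of $\Pi(y,h)$ of index $p\geq2$ are those of $T(u,v)$. Therefore $J(y,h)=F(u,v)T(u,v)$, and $S=C_*$.

By~\eqref{strict}, every FLIP has modulus less than $C_*$ at each point of the circle other than its own node. At that node its value is $1$, which is less than $C_*$ by~\eqref{digits}, proved in the next section. Hence the supremum in~\eqref{exact} is not attained.\qed

\begin{remark}\label{worstN}
Take $v=\pi/8$, that is $y+h=3\pi/4$, and let $x=y_{2n}-h_{2n}$ and $a=y_{2n}+h_{2n}$. Then $\cos2^{2n+1}a=0$. For $p\leq2n$, the maximum of $|\cos2^px|$ and $|\cos2^pa|$ is given by $x$ when $p$ is even, and by $a$ when $p$ is odd. So $\Psi(x,a)$ is the modulus of a FLIP for $P_N=\{0,2,\ldots,2n\}\cup\{2n+1\}$, that is for $N=(10\cdot4^n-1)/3$. By Lemma~\ref{propJ}(c), the lower limit of $\max_k\|l_k^{(N)}\|_{\Db}$ along these values of $N$ is at least $C_1$.
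\end{remark}

\section{Proof of Theorem~\ref{main}: the value of the best constant}

We will bound $\ln F$ on the whole of $Q$ by a concave quadratic function. Apart from bounds on second derivatives, this only requires the value and the gradient of $F$ at the point $(0,\pi/8)$.

\subsection{Some preliminary estimates}

Let $g=\ln E$. Then
\begin{equation}\label{derivg}
g'(t)=-\sum_{k\geq0}\frac{\tan\theta_k(t)}{4^k},\qquad
g''(t)=-\sum_{k\geq0}\frac{\sec^2\theta_k(t)}{16^k}.
\end{equation}
We denote the value of $F$ and the partial derivatives of $\ln F$ at $(0,\pi/8)$ by
\[
F_0=\frac{E(0)E(\pi/8)}{\sqrt3\,\pi},\qquad
\alpha=g'(0)+\frac4{3\pi},\qquad
\beta=g'(\pi/8)+\frac8{3\pi}.
\]

\begin{lemma}\label{values}
One has
\begin{gather*}
1.539385<F_0<1.539386,\\
0.04585<\alpha<0.04586,\qquad-0.00413<\beta<-0.00412.
\end{gather*}
\end{lemma}

\begin{proof}
The terms of index $k\leq4$ have the following rounded values.
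\[
\begin{array}{c|cc|cc}
k&2\cos\theta_k(0)&\tan\theta_k(0)&2\cos\theta_k(\pi/8)&\tan\theta_k(\pi/8)\\\hline
0&2&0&1.84775907&0.4142136\\
1&1.41421356&1&1.26878657&1.2185035\\
2&1.11114047&1.4966058&1.06999524&1.5791726\\
3&1.02820549&1.6683992&1.01766029&1.6918552\\
4&1.00707677&1.7158034&1.00442495&1.7218693
\end{array}
\]
For $k\geq5$, we write $\theta_k(t)=\pi/3-4^{5-k}\delta$, where $\delta=\pi/3072$ if $t=0$ and $\delta=5\pi/24576$ if $t=\pi/8$. In both cases $\delta<0.0011$. The function $\psi(s)=\ln(2\cos(\pi/3-s))$ satisfies $\psi(0)=0$, $\psi'(0)=\sqrt3$, and $-4\leq\psi''\leq-3.98$ on $[0,0.0011]$. Taylor's formula then gives, with errors less than $3\times10^{-8}$,
\[
\sum_{k\geq5}\ln(2\cos\theta_k)\approx\frac{4\delta}{\sqrt3}-\frac{32}{15}\delta^2,\qquad
\sum_{k\geq5}\frac{\tan\theta_k}{4^k}\approx\frac1{4^5}\Bigl(\frac4{\sqrt3}-\frac{64}{15}\delta\Bigr).
\]
These two expressions are $0.00235949$ and $0.00225101$ for $t=0$. They are $0.00147520$ and $0.00225261$ for $t=\pi/8$. We obtain, with errors less than $3\times10^{-7}$,
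\begin{align*}
E(0)&\approx3.2619790,&g'(0)&\approx-0.3785600,\\
E(\pi/8)&\approx2.5678920,&g'(\pi/8)&\approx-0.8529516.
\end{align*}
Hence $F_0\approx1.53938558$, $\alpha\approx0.0458532$ and $\beta\approx-0.0041253$, with errors less than $4\times10^{-7}$.
\end{proof}

\begin{lemma}\label{quad}
Let $(u,v)\in Q$ and $w=v-\pi/8$. Then
\[
\ln\frac{F(u,v)}{F_0}\leq2.166\times10^{-4}-1.88\,(u-u_0)^2-0.1\,(w-2.34u-5\beta)^2,
\]
where $u_0$ is a constant such that $0.00959<u_0<0.00961$.
\end{lemma}

\begin{proof}
On $Q$, we have $|u|\leq\pi/4$, $0\leq v\leq\pi/4$ and $|u+2w|\leq\pi/4$. Keeping the first three terms of $g''$ in~\eqref{derivg}, we get
\begin{align*}
-g''&\geq1+\frac{\sec^2(3\pi/16)}{16}+\frac{\sec^2(19\pi/64)}{256}>1.1&&\text{on }[-\pi/4,\pi/4],\\
-g''&\geq1+\frac{\sec^2(\pi/4)}{16}+\frac{\sec^2(5\pi/16)}{256}>1.136&&\text{on }[0,\pi/4].
\end{align*}
It follows that
\[
g(u)\leq g(0)+g'(0)u-0.55u^2,\qquad g(v)\leq g(\pi/8)+g'(\pi/8)w-0.568w^2.
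\]
We also have $\ln\cos2u\leq-2u^2$. Next, $\pi-u-2v=\frac{3\pi}4(1-s)$, where $s=4(u+2w)/(3\pi)$ satisfies $|s|\leq1/3$. The power series of the logarithm gives
\[
-\ln(1-s)\leq s+9\Bigl(\ln\frac32-\frac13\Bigr)s^2\leq s+0.117\,(u+2w)^2.
\]
Adding these four estimates, we obtain
\[
\ln\frac{F(u,v)}{F_0}\leq\alpha u+\beta w-2.433u^2+0.468uw-0.1w^2.
\]
Let $\gamma=\alpha+2.34\beta$ and $u_0=\gamma/3.77088$. The right-hand side equals
\[
2.5\beta^2+\frac{\gamma^2}{7.54176}-1.88544\,(u-u_0)^2-0.1\,(w-2.34u-5\beta)^2.
\]
By Lemma~\ref{values}, $0.03618<\gamma<0.03622$. This gives the bounds for $u_0$, and shows that the sum of the first two terms is less than $2.166\times10^{-4}$.
\end{proof}

\subsection{Proof of~\eqref{digits}}

Since $T\leq1$, Lemmas~\ref{values} and~\ref{quad} give
\[
C_*\leq1.539386\exp(2.166\times10^{-4})<1.53972.
\]

For the lower bound, let $0\leq u\leq0.01$. By~\eqref{derivg},
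\[
-g''(u)\leq\sec^2(0.01)+\frac{\sec^2(\pi/4+0.0025)}{16}+\sum_{k\geq2}\frac4{16^k}<1.143.
\]
Therefore
\[
\partial_u^2\ln F(u,\pi/8)=g''(u)-4\sec^22u+\frac1{(3\pi/4-u)^2}>-1.143-4.002+0.18>-4.97.
\]
Taking $u=0.0092$, we get
\begin{equation}\label{lower}
\ln\frac{C_1}{F_0}\geq0.04585\times0.0092-2.485\times0.0092^2>2.114\times10^{-4}.
\end{equation}
Thus $C_*\geq C_1>1.539385\times1.0002114>1.53971$. The proof of Theorem~\ref{main} is complete.\qed

\subsection{Proof of Proposition~\ref{onevar}}

Let $(u,v)$ be a point where the maximum in~\eqref{defC} is reached. Set $w=v-\pi/8$ and $\varepsilon=5.2\times10^{-6}$. By Lemma~\ref{quad} and~\eqref{lower},
\[
1.88\,(u-u_0)^2+0.1\,(w-2.34u-5\beta)^2-\ln T(u,v)\leq\varepsilon.
\]
The three terms are nonnegative, so
\[
0.0079\leq u\leq0.0113,\qquad|w|\leq0.014,\qquad T(u,v)\geq e^{-\varepsilon}.
\]

For $2\leq p\leq8$, we have $0.03\leq2^pu\leq2.9$, so that $|\cos2^pu|<e^{-\varepsilon}$. The factor of index $p$ in $T(u,v)$ must then be $|\cos2^{p+1}v|=|\cos2^{p+1}w|$, and it is at least $e^{-\varepsilon}$. Hence $\langle2^{p+1}w\rangle\leq\sqrt{2\varepsilon}<0.0033$. Since $|8w|\leq0.112$, an induction on $p$ gives $|2^{p+1}w|<0.0033$ for $2\leq p\leq8$. In particular,
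\[
T(u,v)\leq\cos(2^9w)\leq\exp(-2^{17}w^2).
\]

By the concavity of $g$ and the mean value theorem, there is $s\in[3\pi/4-0.012,\,3\pi/4]$ such that
\[
\ln\frac{F(u,v)}{F(u,\pi/8)}\leq\Bigl(\beta+\frac2s-\frac8{3\pi}\Bigr)w\leq0.0042\,|w|.
\]
It follows that
\[
\ln\frac{C_*}{C_1}\leq0.0042\,|w|-2^{17}w^2\leq\frac{0.0042^2}{2^{19}}<4\times10^{-11},
\]
and the proposition is proved.\qed

\begin{remark}\label{runs}
Let $u_*$ be the maximum point of $F(\cdot,\pi/8)$. If the binary expansion of $u_*/\pi$ has arbitrarily long runs of equal digits, then $C_*>C_1$.

Indeed, Lemma~\ref{quad} and~\eqref{lower} give $0.0079\leq u_*\leq0.0113$. Hence
\[
\kappa=-\partial_v\ln F(u_*,\pi/8)=-\beta-\frac2{3\pi/4-u_*}+\frac8{3\pi}>0.
\]
By assumption, there are $u_n\in2^{-n}\pi\Z$ with $u_n-u_*=o(2^{-n})$ along a subsequence. Let $v_n=\pi/8-c\,4^{-n}$, where $0<c<1$. Then $\ln F(u_n,v_n)=\ln C_1+(\kappa c+o(1))4^{-n}$ along this subsequence. On the other hand, for large $n$,
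\[
\ln T(u_n,v_n)\geq\sum_{p=2}^{n-1}\ln\cos(2^{p+1}c\,4^{-n})\geq-2c^24^{-n}.
\]
It suffices to take $c<\kappa/2$.
\end{remark}

\section{On the special case of $N=2^p-1$}

We prove Proposition~\ref{special}. Let $n=N+1$ and $\vartheta=\pi/(2n)$, and assume~\eqref{normal}. The nodes are the points $e^{2ia}$ where $a\in\{2\vartheta,4\vartheta,\ldots,2N\vartheta\}$. Here $P_N=\{0,\ldots,p-1\}$, and Lemma~\ref{formula} becomes
\[
\bigl|l_k^{(N)}(e^{2ix})\bigr|=\frac{|\sin a|\,|\sin nx|}{n\,|\sin(x-a)|\,|\sin x|}=\frac{|\sin nx|}{n}\,\bigl|\cot(x-a)-\cot x\bigr|.
\]
By continuity, it is enough to consider $x\equiv\vartheta+s$ modulo $2\vartheta$, with $|s|<\vartheta$. Then $|\sin nx|=\cos ns$, and both cotangents lie in $[-\cot(\vartheta-s),\cot(\vartheta+s)]$. The length of this interval is $\sin2\vartheta/(\sin^2\vartheta-\sin^2s)$. Since $n$ is even, we also have
\[
\cos ns=\prod_{j=1}^{n/2}\Bigl(1-\frac{\sin^2s}{\sin^2((2j-1)\vartheta)}\Bigr)\leq1-\frac{\sin^2s}{\sin^2\vartheta}.
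\]
Hence
\[
\bigl|l_k^{(N)}(e^{2ix})\bigr|\leq\frac{\sin2\vartheta}{n\sin^2\vartheta}=\frac2n\cot\vartheta<\frac4\pi.
\]
The first inequality is an equality for $a=2\vartheta$ and $x=\vartheta$.\qed

\section{On the case of compact sets bounded by an Alper-smooth curve}

As in~\cite{BC,CP,Ir}, we compare the two families of FLIPs through the product of the difference quotients of $\Phi$ at the nodes. In~\cite{BC}, each digit $1$ of $N$ contributes a constant factor to the bound for this product, which explains the power of $N$. Here we treat all the digits together. We denote the area measure by $dA$.

\subsection{A uniform estimate for sums over a Leja section}

The first lemma says that the functions $\ln W_N$ have bounded Bloch seminorms.

\begin{lemma}\label{bloch}
For all $N\geq1$ and $\xi\in\D$,
\[
\left|\frac{\xi W_N'(\xi)}{W_N(\xi)}\right|\leq\frac{11}{1-|\xi|}.
\]
\end{lemma}

\begin{proof}
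We may assume~\eqref{normal}. With $\xi_p=\xi^{2^p}$, the left-hand side is at most $\sum_{p\geq0}2^p|\xi_p|/|1+\xi_p|$. Choose $n\geq0$ such that $1\leq2^n(1-|\xi|)<2$. Then $|\xi_p|\leq\exp(-2^{p-n})$, so
\[
\sum_{p\geq n}\frac{2^p|\xi_p|}{|1+\xi_p|}\leq2^n\sum_{j\geq0}\frac{2^j}{\exp(2^j)-1}<2^n.
\]
For the other terms, let $b_p=2^p/|1-\xi_p|$. We have
\[
b_{p+1}-b_p=\frac{2^p}{|1+\xi_p|}\cdot\frac{2-|1+\xi_p|}{|1-\xi_p|}\geq0.
\]
If $|1+\xi_p|\leq1$, the last quotient is at least $1/2$. In all cases, therefore,
\[
\frac{2^p}{|1+\xi_p|}\leq2^p+2(b_{p+1}-b_p).
\]
The sum over $p<n$ is thus at most $2^n+2b_n$, and $b_n\leq2^n/(1-e^{-1})$. The total is less than $5.2\times2^n<11/(1-|\xi|)$.
\end{proof}

We now use the classical duality between Bloch functions and functions with an integrable derivative (see~\cite{ACP}).

\begin{lemma}\label{quadrature}
Let $f$ be holomorphic in $\D$ and continuous on $\Db$, with $f(0)=0$. For every Leja sequence for the unit disk and all $N\geq1$,
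\[
\Bigl|\sum_{j=1}^Nf(\eta_j)\Bigr|\leq8\int_\D\bigl|(\xi^2f(\xi))''\bigr|\,dA(\xi).
\]
\end{lemma}

\begin{proof}
Write $f(\xi)=\sum_{k\geq1}c_k\xi^k$ and $s_k=\sum_{j=1}^N\eta_j^k$. Then
\begin{align*}
H(\xi)&:=(\xi^2f(\xi))''=\sum_{k\geq1}(k+1)(k+2)c_k\xi^k,\\
B(\xi)&:=-\frac{\xi W_N'(\xi)}{W_N(\xi)}=\sum_{k\geq1}\overline{s_k}\,\xi^k.
\end{align*}
Since $\int_\D(1-|\xi|^2)|\xi|^{2k}\,dA=\pi/((k+1)(k+2))$, we get for $0<r<1$
\[
\sum_{j=1}^Nf(r\eta_j)=\sum_{k\geq1}c_ks_kr^k=\frac1\pi\int_\D(1-|\xi|^2)\,H(r\xi)\,\overline{B(\xi)}\,dA(\xi).
\]
By Lemma~\ref{bloch}, $(1-|\xi|^2)|B(\xi)|\leq22$. The circular means of $|H|$ increase with the radius, so $\int_\D|H(r\xi)|\,dA\leq\int_\D|H|\,dA$. We conclude by letting $r\to1$.
\end{proof}

\subsection{An estimate for the conformal mapping}

From now on, $C$ denotes various positive constants depending only on $K$. After a translation, $0$ is an interior point of $K$. Then $\varphi(\xi)=1/\Phi(1/\xi)$ maps $\D$ conformally onto the interior of the image of $\partial K$ under $z\mapsto1/z$, and $\varphi(0)=0$. This inversion changes arc length in a bi-Lipschitz way and adds a Lipschitz function to the tangent angle. The image curve is therefore Alper-smooth.

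We use the Kellogg--Warschawski theorem~\cite[Theorem~3.5]{Pom}: if the tangent angle of a smooth Jordan curve has a modulus of continuity $\omega$ with $\int_0^1\omega(t)\,dt/t<\infty$, then the derivative of a conformal mapping of $\D$ onto its interior extends continuously to $\Db$ and has no zero there. Since $\varphi$ is also injective on $\Db$ by Carath\'eodory's theorem, the function
\[
D(\xi,\tau)=\frac{\varphi(\xi)-\varphi(\tau)}{\xi-\tau}=\int_0^1\varphi'(\tau+t(\xi-\tau))\,dt
\]
is continuous and has no zero on $\Db^2$. We can then define
\[
f_\tau(\xi)=\ln\frac{D(\xi,\tau)}{D(0,\tau)},\qquad f_\tau(0)=0,
\]
as a continuous, hence bounded, function of $(\xi,\tau)\in\Db^2$. It is holomorphic in $\xi\in\D$.

\begin{lemma}\label{area}
If $|\tau|=1$ or $\tau=0$, then $\int_\D|(\xi^2f_\tau(\xi))''|\,dA(\xi)\leq C$.
\end{lemma}

\begin{proof}
First, we claim that
\begin{equation}\label{Itau}
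I(\tau):=\int_\D\frac{|\varphi''(\xi)|}{|\xi-\tau|}\,dA(\xi)\leq C.
\end{equation}
Let $\sigma(t)=\arg\varphi'(e^{it})$. The tangent angle at $\varphi(e^{it})$ is $\sigma(t)+t+\pi/2$, and arc length is a Lipschitz function of $t$. So the modulus of continuity $\omega_1$ of $\sigma$ satisfies~\eqref{alper}. Differentiating the Schwarz formula for $\ln\varphi'$, we get for $\xi=(1-\delta)e^{i\theta}$, $0<\delta\leq1$,
\[
\frac{\varphi''(\xi)}{\varphi'(\xi)}=\frac i\pi\int_{\theta-\pi}^{\theta+\pi}\frac{e^{it}\,(\sigma(t)-\sigma(\theta))}{(e^{it}-\xi)^2}\,dt,
\qquad\text{hence}\quad
|\varphi''(\xi)|\leq C\int_0^\pi\frac{\omega_1(t)}{(\delta+t)^2}\,dt.
\]
For the values of $\tau$ under consideration, we have
\[
(1-\delta)\int_0^{2\pi}\frac{d\theta}{|(1-\delta)e^{i\theta}-\tau|}\leq C\ln\frac4\delta.
\]
In addition, for $0<t\leq\pi$,
\[
\int_0^1\frac{\ln(4/\delta)}{(\delta+t)^2}\,d\delta\leq\ln\frac4t\int_0^\infty\frac{d\delta}{(\delta+t)^2}+\frac1{t^2}\int_0^t\ln\frac t\delta\,d\delta=\frac{1+\ln(4/t)}t.
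\]
Thus $I(\tau)\leq C\int_0^\pi\omega_1(t)(1+\ln(4/t))\,dt/t$, and~\eqref{Itau} follows from~\eqref{alper}.

Next, let $q(\xi)=D(\xi,\tau)$. Differentiating $(\xi-\tau)q(\xi)=\varphi(\xi)-\varphi(\tau)$ gives
\[
q'=\frac{\varphi'-q}{\xi-\tau},\qquad q''=\frac{\varphi''-2q'}{\xi-\tau}.
\]
In particular, $|q'|\leq C/|\xi-\tau|$. The functions $f_\tau$ and $1/q$ are bounded, and we have $f_\tau'=q'/q$ and $f_\tau''=q''/q-(q'/q)^2$. It follows that
\[
\bigl|(\xi^2f_\tau(\xi))''\bigr|\leq C\,\frac{1+|\varphi''(\xi)|+|q'(\xi)|}{|\xi-\tau|}.
\]

By~\eqref{Itau}, it only remains to integrate the term with $q'$. We have
\[
|q'(\xi)|\leq\int_0^1t\,|\varphi''(\tau+t(\xi-\tau))|\,dt.
\]
For fixed $t$, the substitution $\zeta=\tau+t(\xi-\tau)$ maps $\D$ into $\D$, and
\[
\frac{t\,dA(\xi)}{|\xi-\tau|}=\frac{dA(\zeta)}{|\zeta-\tau|}.
\]
Therefore $\int_\D|q'(\xi)|\,|\xi-\tau|^{-1}\,dA(\xi)\leq I(\tau)$, and the lemma is proved.
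\end{proof}

\subsection{Proof of Theorem~\ref{curve}}

For $|z|=|\eta|=1$, let
\[
\Delta(z,\eta)=\varphi'(0)\,\frac{\Phi(z)-\Phi(\eta)}{z-\eta},
\]
extended by continuity to $z=\eta$. Since $\Phi(z)=1/\varphi(\bar z)$ on the unit circle, we have
\[
\Delta(z,\eta)=\frac{D(0,0)\,D(\bar\eta,\bar z)}{D(\bar\eta,0)\,D(0,\bar z)}=\exp\bigl(f_{\bar z}(\bar\eta)-f_0(\bar\eta)\bigr).
\]
In particular, $\ln|\Delta|$ is bounded. The sequence $(\overline{\eta_j})_{j\geq1}$ is also a Leja sequence for the unit disk. Lemmas~\ref{quadrature} and~\ref{area} then yield
\[
\Bigl|\sum_{j=1}^N\ln|\Delta(z,\eta_j)|\Bigr|\leq C\qquad\text{for all }N\geq1\text{ and }|z|=1.
\]
Finally,
\[
L_k^{(N)}(\Phi(z))=l_k^{(N)}(z)\cdot\frac{\Delta(\eta_k,\eta_k)}{\Delta(z,\eta_k)}\cdot\frac{\prod_{j=1}^N\Delta(z,\eta_j)}{\prod_{j=1}^N\Delta(\eta_k,\eta_j)}.
\]
The moduli of the two quotients lie between positive constants that depend only on $K$. This proves the two-sided estimate. The bound for $\|L_k^{(N)}\|_K$ follows from Theorem~\ref{main} and the maximum principle.\qed

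\end{document}
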